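\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Euclidean dimension of vertical projections]{Euclidean dimension of vertical projections in the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least Euclidean Hausdorff dimension that a typical vertical projection of a $d$-dimensional subset of $\He^n$ can have, for all $n$, all $d$ and fibres of every dimension. This disproves four conjectures of Harris, Huynh and Rom\'an-Garc\'ia and gives the sharp form of each. We also let the direction vary in a fractal set. In $\He^1$, for $d\le 4/3$ and $7d/8\le\sigma\le\min\{d,(d+1)/2\}$, the directions in which the projection has dimension less than $\sigma$ form a set of dimension at most $4\sigma-3d$, and this bound is sharp.
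\end{abstract}
\maketitle

\section{Introduction}

We study how much Euclidean dimension a set can lose under the vertical projections of the Heisenberg group. Throughout, $\dim$ denotes Hausdorff dimension in the Euclidean metric. The group is $\He^n=\R^{2n}\times\R$ with the product
\[
(z,t)*(z',t')=\big(z+z',\,t+t'+\tfrac12\omega(z,z')\big),
\]
where $\omega$ is the standard symplectic form. The Kor\'anyi metric is $d_\He(p,q)=\|q^{-1}*p\|$, with $\|(z,t)\|^4=|z|^4+16t^2$, and $\dim_\He$ is the corresponding dimension.

For $1\le m\le n$, let $G_h(n,m)$ be the manifold of $m$-dimensional subspaces of $\R^{2n}$ on which $\omega$ vanishes. ``Almost every'' refers to its $U(n)$-invariant probability measure. We put $N=2n-m$.

\begin{definition}
Let $V\in G_h(n,m)$, and let $\pi_V$, $\pi_V^\perp$ be the orthogonal projections onto $V$ and $V^\perp$. The \emph{vertical projections} onto $V^\perp\times\R\cong\R^{N+1}$ are
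\[
P_V(z,t)=\big(\pi_V^\perp z,\ t+\tfrac12\omega(\pi_Vz,z)\big),\qquad P_V^R(p)=-P_V(-p).
\]
Their fibres are, respectively, the left and the right cosets of $V\times\{0\}$.
\end{definition}

Let $A$ be a Borel set with $\dim A=d$. Harris, Huynh and Rom\'an-Garc\'ia \cite{HHR} proved that
\[
\dim P_V(A)\ge\max\{\min\{d,N\},\,d-m\}\quad\text{for almost every }V,
\]
with a small improvement for $n=1$ and $1<d<5/2$. They conjectured that the right side can be replaced by $\min\{d,N+1\}$, as for orthogonal projections. For $n=1$, F\"assler and Orponen \cite{FO} obtained the lower bound $\min\{\dim_\He A-1,2\}$, and Harris \cite{Har1} obtained positive area when $\dim_\He A>3$. These two results settle the case $n=1$, $d\ge5/2$. The problem with the Kor\'anyi metric on both sides \cite{BDFMT,BFMT,FO,Har2} is a different one, and we do not discuss it.

We show that the answer is given by the function
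\[
\Phi(d)=\min\Big\{d,\ \frac{s(d)+N}{2},\ N+1\Big\},\qquad s(d)=\max\{d,\,2d-2n\}.
\]

\begin{theorem}\label{thm:A}
Let $A\subset\He^n$ be a Borel set with $\dim A=d$. For almost every $V$ we have $\dim P_V(A)\ge\Phi(d)$, and $\HH^{N+1}(P_V(A))>0$ if $s(d)>N+2$. For each $d\in[0,2n+1]$ there is a Borel set $A$ with $\dim A=d$ and $\dim P_V(A)\le\Phi(d)$ for every $V$. The same statements hold for $P_V^R$.
\end{theorem}

In $\He^1$, $\Phi(d)$ equals $d$, $\frac{d+1}2$, $d-\frac12$ and $2$ on $[0,1]$, $[1,2]$, $[2,\frac52]$ and $[\frac52,3]$, respectively.

The main object of \cite{HHR} is $P_V^R$, with the Kor\'anyi metric on the domain and the quotient metric
\[
d_V(p,q)=\inf\{d_\He(g*p,q):g\in V\times\{0\}\}
\]
on the target. Write $\dim_V$ for the dimension in this metric.

\begin{theorem}\label{thm:B}
Let $A\subset\He^n$ be a Borel set with $\dim_\He A=\kappa$, and put $d=\max\{\kappa/2,\kappa-1\}$. For almost every $V$,
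\[
\dim_VP_V^R(A)\ge\dim P_V^R(A)\ge\Phi(d).
\]
For each $\kappa\in[0,2n+2]$ there is such a set, with $\dim A=d$, for which both inequalities are equalities on a set of $V$ of positive measure.
\end{theorem}

We have $\Phi(d)<\min\{d,N+1\}$ whenever $d>N$ and $s(d)<N+2$. Hence Conjectures 1.5, 1.6, 1.7 and 1.9 of \cite{HHR} (arXiv numbering) fail for every pair $(n,m)$, and the two theorems are their sharp replacements.

\subsection{Fractal sets of directions}
For orthogonal projections of a planar set of dimension $d$, Ren and Wang \cite{RW} proved that the directions giving dimension less than $\sigma\le\min\{d,1\}$ form a set of dimension at most $\max\{2\sigma-d,0\}$. For vertical projections in $\He^1$, the bound $\sigma$ was obtained in \cite{FO} for $\sigma<\min\{d,1\}$. We find the exact bound in a range of $\sigma$ that ends at $\Phi(d)$.

\begin{theorem}\label{thm:C}
Let $A\subset\He^1$ be a Borel set with $0<\dim A=d\le4/3$, and let $7d/8\le\sigma\le\Phi(d)$. Then
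\[
\dim\{V:\dim P_V(A)<\sigma\}\le4\sigma-3d .
\]
No smaller bound holds for all such sets $A$.
\end{theorem}

Part of our argument resembles the method of Molter and Rela \cite{MR} for Furstenberg sets with a fractal set of directions. They measure the directions by a Frostman measure or by Hausdorff content. They then count triples formed by a direction and two separated balls on a line, using the separation to limit the number of directions.

We count such triples on the fibres of $P_V$. Here two points on a common fibre satisfy one more equation, which does not involve $V$. At resolution $\delta$, a set can satisfy this equation for free at separations below $\sqrt\delta$, but not at larger ones. So the upper half of the scales costs nothing, while the lower half can behave like an orthogonal projection. This explains both $\frac{d+1}2$ and $4\sigma-3d$.

Section~\ref{sec:pre} collects the tools. Section~\ref{sec:L2} proves the lower bounds in Theorems~\ref{thm:A} and~\ref{thm:B}, and Section~\ref{sec:comb} proves the estimate in Theorem~\ref{thm:C}. The examples are in Section~\ref{sec:ex}.

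\section{Preliminaries}\label{sec:pre}

We write $a\lesssim b$ for $a\le Cb$, where $C$ does not depend on scales or on $V$, and $a\sim b$ when also $b\lesssim a$. For $p=(z,t)$ and $q=(z',t')$ we write $q^{-1}*p=(\zeta,\tau)$, so that
\[
\zeta=z-z',\qquad \tau=t-t'+\tfrac12\omega(z,z').
\]
Since $\omega(\pi_Vz,\pi_Vz')=0$, expanding gives
\[
P_V(p)-P_V(q)=\big(\pi_V^\perp\zeta,\ \tau+\tfrac12\omega(\pi_Vz+z',\pi_V^\perp\zeta)\big).
\]
Therefore, on bounded sets,
\begin{equation}\label{eq:split}
|P_V(p)-P_V(q)|\sim|\pi_V^\perp\zeta|+|\tau|,\qquad |p-q|\sim|\zeta|+|\tau|.
\end{equation}

A \emph{$d$-Frostman measure} is a compactly supported probability measure with $\mu(B(p,r))\lesssim r^d$ for Euclidean balls.

\begin{lemma}\label{lem:plate}
Let $\mu$ be $d$-Frostman on $\He^n$ and let $a=\min\{d,2n\}$, so that $s(d)=2d-a$. For $q$ in a bounded set and $\rho\lesssim r$,
\[
\mu\{p:|\zeta|\le r,\ |\tau|\le\rho\}\lesssim r^a\rho^{d-a}.
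\]
\end{lemma}
\begin{proof}
The set is the image of a box under an affine shear of bounded distortion. It lies in one ball of radius $O(r)$, and it is also covered by $O((r/\rho)^{2n})$ balls of radius $\rho$.
\end{proof}

We use three known results. The first is the dimension comparison theorem \cite{BRS,BTW}.

\begin{proposition}\label{pro:comp}
If $A\subset\He^n$ and $\dim A=d$, then $s(d)\le\dim_\He A\le\min\{2d,d+1\}$. For every $d\in[0,2n+1]$ the lower bound is attained by a bounded Borel set.
\end{proposition}

A family $\mathcal P$ of dyadic $\delta$-squares is a \emph{$(\delta,t,C)$-set} if every ball of radius $r\ge\delta$ meets at most $Cr^t\#\mathcal P$ of them. A \emph{dyadic $\delta$-tube} is the union of the lines whose slope and intercept lie in a given dyadic $\delta$-square, with slopes in $[-1,1]$. A family of tubes is a $(\delta,\alpha,C)$-set if the corresponding squares are.

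\begin{proposition}[{\cite[Theorem 4.1]{RW}}]\label{pro:RW}
Given $\alpha\in(0,1]$, $t\in(0,2]$ and $\e>0$, there is $\eta>0$ such that the following holds for small $\delta$. Let $\mathcal P$ be a $(\delta,t,\delta^{-\eta})$-set of squares in $[0,1)^2$. Suppose that each square is met by a $(\delta,\alpha,\delta^{-\eta})$-set of $M$ tubes from a family $\mathcal T$. Then
\[
\#\mathcal T\ge\delta^{-\min\{t,(\alpha+t)/2,1\}+\e}M.
\]
\end{proposition}

The third is the multilinear Kakeya inequality \cite{Gu}, in the form given in \cite{BG,CV}.

\begin{proposition}\label{pro:MK}
Let $\mathcal T$ be a finite family of tubes of radius $\rho$ in $\R^3$, with unit directions $e_T$. Then
\[
\int\Big(\sum_{T,T',T''\in\mathcal T}\chi_T\chi_{T'}\chi_{T''}\,|\det(e_T,e_{T'},e_{T''})|\Big)^{1/2}\lesssim\rho^3(\#\mathcal T)^{3/2}.
\]
\end{proposition}

The next lemma will select the scales.

\begin{lemma}\label{lem:slopes}
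Let $f$ be continuous on $[w_0,w_*]\subset[0,1]$, let $\lambda>0$ and $J\in\mathbb N$, and put $\lambda_j=j\lambda/J$. There are $w_0\le w_1\le\dots\le w_J\le w_{J+1}=w_*$ such that
\[
f(w)-f(w_j)\ge\lambda_j(w-w_j)\qquad(1\le j\le J,\ w\in[w_0,w_*]).
\]
Moreover $f(w_1)-f(w_0)\le\lambda/J$, and
\[
\sum_{j=1}^J\lambda_j(w_{j+1}-w_j)\ge f(w_J)-f(w_0)+\lambda(w_*-w_J)-\lambda/J .
\]
\end{lemma}
\begin{proof}
Let $w_j$ minimize $f(w)-\lambda_jw$. These points are non-decreasing in $j$. For $0\le j<J$, the minimality of $w_{j+1}$ gives
\[
f(w_{j+1})-f(w_j)\le(\lambda_j+\lambda/J)(w_{j+1}-w_j).
\]
Take $j=0$ for the second claim, and sum over $j$ for the third.
\end{proof}

\section{The $L^2$ bound}\label{sec:L2}

In this section the directions carry a probability measure $\nu$ on $G_h(n,m)$ such that
\begin{equation}\label{eq:nu}
\nu\{V:|\pi_V^\perp e|\le r\}\lesssim r^\beta\qquad(|e|=1,\ r>0).
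\end{equation}
The invariant measure satisfies \eqref{eq:nu} with $\beta=N$. Indeed, $U(n)$ is transitive on $S^{2n-1}$, and $V\cap S^{2n-1}$ has codimension $N$ there. We put
\[
\gamma(d)=\min\{1,\max\{d-n,0\}\}.
\]
We first count the pairs with small $\tau$. The following is a case of the usual $L^2$ incidence bound for Radon transforms, see \cite{EIT}; we include a proof.

\begin{lemma}\label{lem:inc}
Let $\lambda$ be a measure of mass $\|\lambda\|$, supported in a fixed bounded set, with $\lambda(B(p,r))\le Kr^d$ for $r\le1$. For $0<\e\le1$,
\[
(\lambda\times\lambda)\{|\tau|\le\e\}\lesssim K\|\lambda\|\,\e^{\gamma(d)}\log(2/\e).
\]
The logarithm can be omitted if $d>n+1$.
\end{lemma}
\begin{proof}
Since $\|\lambda\|\lesssim K$, we may assume $d>n$. Let $\widehat\lambda(\xi,\eta)=\int e^{i(\xi\cdot z+\eta t)}d\lambda$. For any ball $B$ of radius $\Lambda\ge1$,
\begin{equation}\label{eq:ball}
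\int_B|\widehat\lambda|^2\lesssim\Lambda^{2n+1}(\lambda\times\lambda)\{|p-q|\lesssim\Lambda^{-1}\}\lesssim K\|\lambda\|\Lambda^{2n+1-d}.
\end{equation}
To see this, majorize $\chi_B$ by a non-negative Schwartz function whose Fourier transform is supported in a ball of radius $O(1/\Lambda)$ about the origin. Majorizing $\chi_{[-\e,\e]}$ in the same way gives
\[
(\lambda\times\lambda)\{|\tau|\le\e\}\lesssim\e\int_{|\eta|\le1/\e}|F(\eta)|\,d\eta,\qquad F(\eta)=\iint e^{i\eta\tau}\,d\lambda\,d\lambda .
\]
The range $|\eta|\le1$ contributes $O(\e K\|\lambda\|)$.

Let $|\eta|\sim\Lambda\ge1$, and write $\omega(z,z')=z\cdot\Omega z'$ with $\Omega$ orthogonal. Fix a Schwartz function $\psi$ on $\R^{2n}$ with compactly supported Fourier transform and with $\psi(z)\ge1$ on our bounded set. Put $d\lambda'=\psi(z)^{-1}d\lambda$. Then
\[
F(\eta)=\int f_\eta(z')e^{-i\eta t'}d\lambda'(z',t'),\qquad f_\eta(z')=\psi(z')\,\widehat\lambda\big(\tfrac\eta2\Omega z',\eta\big).
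\]
The spectrum of $f_\eta$ lies in $B(0,C\Lambda)$. By Plancherel's theorem and a change of variables,
\[
|F(\eta)|\lesssim\Big(\Lambda^{-2n}\int\frac{|\widehat\lambda(\xi,\eta)|^2\,d\xi}{(1+|\xi|/\Lambda)^{2n+1}}\Big)^{1/2}\Big(\int_{|\xi|\le C\Lambda}|\widehat{\lambda'}(\xi,\eta)|^2d\xi\Big)^{1/2}.
\]
Integrate over $|\eta|\sim\Lambda$, apply the Cauchy--Schwarz inequality, and use \eqref{eq:ball} for $\lambda$ and $\lambda'$. The result is $O(K\|\lambda\|\Lambda^{n+1-d})$. Summing over dyadic $\Lambda\le1/\e$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:energy}
Let $\mu$ be $d$-Frostman, let $\nu$ satisfy \eqref{eq:nu}, and put
\[
\mathcal E(\delta)=\int(\mu\times\mu)\{|P_V(p)-P_V(q)|\le\delta\}\,d\nu(V).
\]
For $0<\delta<1/2$ we have $\mathcal E(\delta)\lesssim\delta^{\sigma_0}\log^2(1/\delta)$, where
\[
\sigma_0=\sigma_0(d,\beta)=\min\Big\{d,\ \frac{s(d)+\beta}2,\ \beta+\gamma(d)\Big\}.
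\]
If $\beta=N$ and $s(d)>N+2$, then $\mathcal E(\delta)\lesssim\delta^{N+1}$.
\end{theorem}

\begin{proof}
Write $s=s(d)$, $\gamma=\gamma(d)$ and $a=\min\{d,2n\}$. We count the triples $(p,q,V)$ according to the separation $|\zeta|$. By \eqref{eq:split} and \eqref{eq:nu},
\[
\mathcal E(\delta)\lesssim\sum_{\substack{\delta\le R\lesssim1\\R\text{ dyadic}}}(\delta/R)^\beta\mathcal N(R),\qquad\mathcal N(R)=(\mu\times\mu)\{|\zeta|\le R,\ |\tau|\le C\delta\}.
\]

Let $R\le\sqrt\delta$. Lemma~\ref{lem:plate} gives $\mathcal N(R)\lesssim R^a\delta^{d-a}$. The resulting bound for the term is monotone in $R$. Evaluating it at $R=\delta$ and $R=\sqrt\delta$, we see that these terms contribute
\begin{equation}\label{eq:near}
O\big((\delta^d+\delta^{(s+\beta)/2})\log(1/\delta)\big).
\end{equation}

Let $R>\sqrt\delta$. Choose a maximal $R$-separated subset $\{q_i\}$ of the support of $\mu$ in the metric $d_\He$. Each pair counted by $\mathcal N(R)$ lies in one of the Kor\'anyi balls $B_i$ of centre $q_i$ and radius $C'R$, and these balls have bounded overlap. Let $\lambda_i$ be the image of $\mu|_{B_i}$ under left translation by $q_i^{-1}$ followed by the dilation $(z,t)\mapsto(z/R,t/R^2)$. This map divides $\zeta$ by $R$ and $\tau$ by $R^2$. By \eqref{eq:split} and Lemma~\ref{lem:plate},
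\[
\lambda_i(B(p,r))\lesssim(Rr)^a(R^2r)^{d-a}=R^sr^d\qquad(r\le1).
\]
Apply Lemma~\ref{lem:inc} with $\e\sim\delta/R^2$ and sum over $i$. We obtain
\begin{equation}\label{eq:far}
(\delta/R)^\beta\mathcal N(R)\lesssim\delta^{\beta+\gamma}R^{s-\beta-2\gamma}\log(1/\delta).
\end{equation}
The extreme values $R=\sqrt\delta$ and $R\sim1$ give the exponents $(s+\beta)/2$ and $\beta+\gamma$. This proves the first claim.

If $\beta=N$ and $s>N+2$, then $d>N+1\ge n+1$. So \eqref{eq:near} is $O(\delta^{N+1})$, and \eqref{eq:far} holds with $\gamma=1$ and without the logarithm. The sum of $R^{s-N-2}$ converges, which proves the second claim.
\end{proof}

\begin{corollary}\label{cor:ae}
The almost everywhere statements in Theorems~\ref{thm:A} and~\ref{thm:B} hold.
\end{corollary}
\begin{proof}
Since $N\ge n$, we have $N+\gamma(d)\ge\min\{d,N+1\}$, and so $\sigma_0(d,N)=\Phi(d)$. Given $0<\sigma<\Phi(d)$, take a $d'$-Frostman measure $\mu$ on $A$ with $\Phi(d')>\sigma$. By Theorem~\ref{thm:energy}, the image $P_V\mu$ has finite $\sigma$-energy for almost every $V$. Hence $\dim P_V(A)\ge\sigma$.

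If $s(d)>N+2$, take $d'$ with $s(d')>N+2$. By Fatou's lemma, for almost every $V$ the lower $(N+1)$-density of $P_V\mu$ is finite $P_V\mu$-almost everywhere. Thus $P_V\mu$ is absolutely continuous \cite[Theorem 2.12]{Mat}. For $P_V^R$, apply all this to $-A$.

In Theorem~\ref{thm:B} we have $\dim A\ge d$ by Proposition~\ref{pro:comp}, which gives the second inequality. For the first, let $p,q$ lie in a bounded subset of $V^\perp\times\R$, and choose $g\in V\times\{0\}$ with $d_\He(g*p,q)\le2d_V(p,q)$. Since $P_V^R$ is smooth,
\[
|p-q|=|P_V^R(g*p)-P_V^R(q)|\lesssim|g*p-q|\lesssim d_V(p,q).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:exc}
Let $D=\dim G_h(n,m)$ and $0<\beta<N$. If $A$ is a Borel set with $\dim A=d$, then
\[
\dim\{V:\dim P_V(A)<\sigma_0(d,\beta)\}\le D-N+\beta .
\]
\end{corollary}
\begin{proof}
The $r$-neighbourhood of the set in \eqref{eq:nu} has invariant measure $O(r^N)$, so the set is covered by $O(r^{N-D})$ balls of radius $r$. Hence every $(D-N+\beta)$-Frostman measure on $G_h(n,m)$ satisfies \eqref{eq:nu}. Given $0<\sigma<\sigma_0(d,\beta)$, choose $\mu$ as before. The Borel set of those $V$ for which $P_V\mu$ has infinite $\sigma$-energy is null for all these measures. Now apply Frostman's lemma.
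\end{proof}

\section{The multiscale bound}\label{sec:comb}

In this section $n=1$. Corollary~\ref{cor:exc} is too weak for Theorem~\ref{thm:C}, so we replace the count of pairs by Propositions~\ref{pro:RW} and~\ref{pro:MK}.

\begin{theorem}\label{thm:frac}
Let $d/2\le\beta<\min\{d,2-d\}$. Let $A\subset\He^1$ be a Borel set with $\dim A>d$, and let $L$ be a set of directions with $\HH^\beta(L)>0$. If $\dim P_V(A)<\sigma$ for all $V\in L$, then $\sigma\ge(3d+\beta)/4$.
\end{theorem}

The proof records the scales at which a typical fibre spreads out. This is a form of the broad--narrow method of \cite{BG}, written with branching functions in the spirit of \cite{OS,CPZ}.

\subsection{Reduction to one scale}
Write $z=(x,y)$, $c=t+xy/2$ and $\ell=(x,y,c)$. After rotating about the $t$-axis and passing to a subset of $L$, we may assume that the directions are $V_\theta=\operatorname{span}(1,\theta)$ with $\theta\in L\subset[0,1)$. The map
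\[
\Pi_\theta(\ell)=(u,v)=(y-\theta x,\ c-\theta x^2/2)
\]
gives the point where the fibre of $P_{V_\theta}$ through $\ell$ meets $\{x=0\}$. So it differs from $P_{V_\theta}$ by a diffeomorphism of the target.

As in \cite{FO}, we also regard $\ell$ as the line in $\R^3$ traced by $X=(\theta,u,v)$. Its direction is $(1,-x,-x^2/2)$. For every number $\xi$,
\begin{equation}\label{eq:plane}
v-\xi u-\theta\xi^2/2=c-\xi y-\theta(x-\xi)^2/2 .
\end{equation}

We choose a scale as in \cite{MR}. Let $\mu$ be a $d$-Frostman measure with support $K\subset A$, and let $j_0\ge2$. For $\theta\in L$, cover $\Pi_\theta(K)$ by balls of radii $r_i\le2^{-j_0}$ with $\sum r_i^\sigma\le1$. Let $U_{\theta,j}$ be the union of those with $2^{-j-1}<r_i\le2^{-j}$. The sets
\[
L_j=\{\theta\in L:\mu(\Pi_\theta^{-1}U_{\theta,j})\ge j^{-2}\},\qquad j\ge j_0,
\]
cover $L$. By subadditivity of Hausdorff content, $\HH^\beta_\infty(L_j)\gtrsim j^{-2}$ for some $j\ge j_0$. Put $\delta=2^{-j}$.

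By Frostman's lemma, the union of the dyadic $\delta$-intervals that meet $L_j$ carries a probability measure $\nu$ with $\nu(B(\theta,r))\lesssim j^2r^\beta$. In each such interval $I$ choose $\theta_I\in L_j$, and let
\[
G=\bigcup_I\big(K\cap\Pi_{\theta_I}^{-1}U_{\theta_I,j}\big)\times I .
\]
Then $(\mu\times\nu)(G)\ge j^{-2}$. For each $I$, the points $\Pi_\theta(\ell)$ with $(\ell,\theta)\in G$ and $\theta\in I$ lie in $O(\delta^{-\sigma})$ balls of radius $\delta$. Letting $j_0\to\infty$ gives a sequence of triples $(\delta,\nu,G)$, to which the symbol $o(1)$ will refer.

\subsection{Counting exponents}
A \emph{variable} is a sequence of Borel maps on the sets $G$, each taking at most $\delta^{-O(1)}$ values. For a bounded real function $f$ and $w\ge0$ we put
\[
f_w=\lfloor\delta^{-w}f\rfloor,\qquad[f]_w=\delta^wf_w,
\]
and we use the same notation coordinatewise for vectors.

\begin{lemma}\label{lem:unif}
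Given countably many variables, we can pass to a subsequence, and to subsets of the sets $G$ of measure $\delta^{o(1)}$, so that the following holds. For each finite tuple $Y$ of the variables there is a number $\sH(Y)$ such that every value taken by $Y$ is taken on a set of measure $\delta^{\sH(Y)+o(1)}$, uniformly in the value. If we add more variables and repeat the procedure, the numbers already defined do not change.
\end{lemma}
\begin{proof}
Consider the first $k$ tuples, and discard the values of measure less than $\delta^C$, with $C$ large. By pigeonholing we find $G'\subset G$ of measure $g=\delta^{o(1)}$ and numbers $m_1,\dots,m_k$ with this property: each value of the $i$th tuple that occurs on $G'$ has measure in $[m_i,2m_i]$ in $G$. There are at most $1/m_i$ such values.

Whenever the remaining points of $G'$ with a given value of the $i$th tuple have measure less than $m_ig/(2k)$, remove them. At most half of $G'$ is removed in total. Let $k\to\infty$ slowly and take a diagonal subsequence. The last claim holds because $Y$ still takes $\delta^{-\sH(Y)+o(1)}$ values on any subset of measure $\delta^{o(1)}$.
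\end{proof}

Only countably many variables occur below, and we add them as needed. The number $\sH(Y)$ is the limit of the Shannon entropy of $Y$ on $G$, divided by $\log(1/\delta)$. So the usual identities and inequalities hold for
\[
\sH(Y|Z)=\sH(Y,Z)-\sH(Z),\qquad\sI(Y;Y'|Z)=\sH(Y|Z)-\sH(Y|Y',Z).
\]
By Lemma~\ref{lem:unif}, each value of $Z$ occurs together with $\delta^{-\sH(Y|Z)+o(1)}$ values of $Y$. We say that $Z$ \emph{determines} $Y$ if this number is $O(1)$; in that case $\sH(Y|Z)=0$.

Put $\Theta(w)=\sH(\theta_w)$. The construction of $G$ gives
\begin{equation}\label{eq:data}
\Theta(w)\ge\beta w,\qquad\sH(\ell_r)\ge dr,\qquad\sH(X_1)-\Theta(1)\le\sigma .
\end{equation}
The normalized measure on $G$ has density at most $\delta^{-o(1)}$ with respect to $\mu\times\nu$. Hence $\sI(Y;Y')=0$ whenever $Y$ depends only on $\ell$ and $Y'$ only on $\theta$. It follows that
\begin{equation}\label{eq:indep}
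\sH(\theta_{w'}|Z)=\Theta(w')-\Theta(w)\qquad(w'\ge w)
\end{equation}
if $Z$ determines $\theta_w$ and is determined by $\theta_w$ together with a variable that depends only on $\ell$.

We need Proposition~\ref{pro:RW} in a form that is symmetric in points and lines.

\begin{lemma}\label{lem:planar}
Let $\vartheta,a,b$ be functions with values in $[0,1)$, let $Y=b-a\vartheta$, and let $Z$ be a variable. Let $l>0$ and $\alpha,\phi\in(0,1]$. Suppose that for $0\le w\le l$,
\[
\sH(\vartheta_w|a_l,b_l,Z)\ge\alpha w,\qquad\sH(a_w|\vartheta_l,Y_l,Z)\ge\phi w.
\]
Then $\sI(\vartheta_l,Y_l;a_l,b_l|Z)\ge\min\{1,\alpha+\phi\}\,l$.
\end{lemma}
\begin{proof}
We may take the grids to be dyadic, since this does not affect $\sH$. Let $w\in(0,l]$ be rational or equal to $l$. Put $J(w)=\sI(\vartheta_w,Y_w;a_w,b_w|Z)$ and $g=\inf_wJ(w)/w\ge0$. Then
\[
\sH(a_w,b_w|Z)=J(w)+\sH(a_w,b_w|\vartheta_w,Y_w,Z)\ge(g+\phi)w .
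\]
In particular $g+\phi\le2$.

Fix $w$ and a value of $Z$. By the last inequality, applied on a fine grid of exponents below $w$, the squares $(a_w,b_w)$ form a $(\delta^w,g+\phi,\delta^{-o(1)})$-set. Each value of $(\vartheta_w,Y_w)$ defines a tube in the $(a,b)$-plane. The tubes that occur with a given square meet it, and by the first hypothesis they form a $(\delta^w,\alpha,\delta^{-o(1)})$-set. After discarding some of them, their number is the same for all squares and equals $\delta^{-\sH(\vartheta_w,Y_w|a_w,b_w,Z)+o(1)}$.

Proposition~\ref{pro:RW} now bounds $J(w)/w$ from below. Taking the infimum over $w$,
\[
g\ge\min\{g+\phi,\ (g+\phi+\alpha)/2,\ 1\}.
\]
Since $\phi>0$, this forces $g\ge\min\{1,\alpha+\phi\}$.
\end{proof}

\subsection{The gain on an interval of scales}
For $0\le r\le1$ define
\[
Q_r=\big(x_r,\ y_r,\ (c-[x]_ry)_{\min\{2r,1\}}\big).
\]
For $r\le1/2$, the level sets of $Q_r$ are comparable to Kor\'anyi balls of radius $\delta^r$. The variable $Q_r$ determines $\ell_r$, and it is determined by $Q_{r'}$ for $r'\ge r$. By \eqref{eq:plane} with $\xi=[x]_r$, it is also determined by $(X_1,x_r)$. Put
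\[
M(r)=\sH(x_r|X_1)=\sH(Q_r|X_1),\qquad S(r)=\sI(Q_r;X_1).
\]
Thus $M(r)$ measures the size of a fibre at scale $\delta^r$. The functions $M$ and $\Theta$ are non-decreasing and $1$-Lipschitz, and they vanish at $0$. We define them first on the rationals and extend them by continuity. By \eqref{eq:data} and \eqref{eq:indep},
\begin{equation}\label{eq:S}
S(r)\ge dr-M(r),\qquad S(1)=\sH(X_1)-\Theta(1)\le\sigma .
\end{equation}

Let $\phi_0=(d-\beta)/2$. The hypotheses of Theorem~\ref{thm:frac} give
\begin{equation}\label{eq:par}
0<\phi_0\le\beta/2,\qquad\beta+\phi_0\le1,\qquad2(\beta-\phi_0)\ge d-\beta .
\end{equation}

\begin{lemma}\label{lem:gain}
Let $0<\phi\le\phi_0$ and $0\le r<r'\le1$. Suppose that $M(r+w)-M(r)\ge\phi w$ for $0\le w\le1-r$. Let $l=r'-r$, and let $l_0$ be the length of $[r,r']\cap[0,\frac12]$. Then
\[
S(r')-S(r)\ge(\beta+\phi)l+2(\beta-\phi)l_0 .
\]
\end{lemma}

\begin{proof}
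We write $\sH_r$ and $\sI_r$ for quantities conditioned on $Q_r$, so that $S(r')-S(r)=\sI_r(Q_{r'};X_1)$. Let $l_1=\max\{1-2r,0\}$, and note that $2l_0=\min\{2l,l_1\}$.

Let $\tilde x,\tilde y,\tilde c$ be the fractional parts of $\delta^{-r}x$, $\delta^{-r}y$ and $\delta^{-2r}(c-[x]_ry)$. Put
\[
\tilde\ell=(\tilde x,\tilde y,\tilde c),\qquad(\tilde u,\tilde v)=\Pi_\theta(\tilde\ell),\qquad\tilde X=(\theta,\tilde u,\tilde v).
\]
Given $Q_r$, we have the following three facts.
\begin{enumerate}
\item[(i)] $X_1$ determines $\theta_1$, $\tilde u_{1-r}$ and $\tilde v_{l_1}$.
\item[(ii)] $Q_{r'}$ determines $\tilde x_l$, $\tilde y_l$ and $(\tilde c-\xi\tilde y)_{2l_0}$, where $\xi=\delta^{-r}([x]_{r'}-[x]_r)$. Moreover $|\tilde x-\xi|\le\delta^l$.
\item[(iii)] If $X_1$ determines $Z$, then $\sH_r(\tilde x_w|Z)\ge\phi w$ for $0\le w\le1-r$.
\end{enumerate}
Fact (i) follows from \eqref{eq:plane}. For (ii), note that when $r<1/2$ the difference between $\delta^{2r}(\tilde c-\xi\tilde y)$ and $c-[x]_{r'}y$ depends only on $Q_r$ and $x_{r'}$. Fact (iii) holds because $\sH_r(\tilde x_w|X_1)=M(r+w)-M(r)$.

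\smallskip
\emph{Step 1.} We claim that
\begin{equation}\label{eq:tri}
\sH_r(\tilde X_w)\ge3\Theta(w)\qquad(0\le w\le l_1).
\end{equation}
Let $0<\e<w$ and fix a value of $Q_r$. The values of $\tilde\ell_w$ define tubes of radius $C\delta^w$. Each cube $\tilde X_w$ is contained in the $\delta^{-\sH_r(\tilde\ell_w|\tilde X_w)+o(1)}$ tubes that occur with it. By (i) and (iii), at most a proportion $\delta^{\phi\e-o(1)}$ of these have $\tilde x$ in a given interval of length $\delta^\e$.

Hence, for at least half of the triples of these tubes, the three values of $\tilde x$ are $\delta^\e$-separated. The determinant of their directions is a Vandermonde determinant, of size $\gtrsim\delta^{3\e}$. Proposition~\ref{pro:MK} gives, after letting $\e\to0$,
\[
\sH_r(\tilde X_w)\le\tfrac32\big(\sH_r(\tilde\ell_w)-\sH_r(\tilde\ell_w|\tilde X_w)\big)=\tfrac32\big(\sH_r(\tilde X_w)-\sH_r(\tilde X_w|\tilde\ell_w)\big).
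\]
By \eqref{eq:indep}, $\sH_r(\tilde X_w|\tilde\ell_w)=\Theta(w)$, and \eqref{eq:tri} follows.

\smallskip
\emph{Step 2: the case $l\le l_1$.} Put $k=2l_0$, so that $l\le k\le2l$ and $k\le l_1$. By (ii), $Q_{r'}$ determines $\tilde\ell_l$. Hence, by \eqref{eq:indep} and \eqref{eq:tri},
\begin{equation}\label{eq:first}
\sI_r(Q_{r'};\tilde X_l)=\sH_r(\tilde X_l)-\Theta(l)\ge2\Theta(l).
\end{equation}

Now fix values of $Q_r$ and $\tilde X_l$. By (ii) and \eqref{eq:plane}, each value of $Q_{r'}$ confines $\tilde X$ to a slab on which $\tilde v-\xi\tilde u-\theta\xi^2/2$ is constant up to $O(\delta^k)$. Consider the triples formed by a cube $\tilde X_k$, a value of $Q_{r'}$ that occurs with this cube, and a tube $\tilde\ell_k$ that occurs with this cube and satisfies $|\tilde x-\xi|\ge\delta^\e$. We count them in two ways.

If the cube and the slab are given, then by (iii) at least half of the tubes occurring with the cube are admissible. If the slab and the tube are given, then \eqref{eq:plane} confines $\theta$ to an interval of length $O(\delta^{k-2\e})$, which leaves $O(\delta^{-2\e})$ cubes. Let $\e\to0$, and write $\sH'$ for conditioning on $(Q_r,\tilde X_l)$. We obtain
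\[
\sH'(\tilde X_k)+\sH'(Q_{r'}|\tilde X_k)+\sH'(\tilde\ell_k|\tilde X_k)\le\sH'(Q_{r'})+\sH'(\tilde\ell_k).
\]
Rearranging and using \eqref{eq:indep},
\[
\sI_r(Q_{r'};\tilde X_k|\tilde X_l)\ge\sH'(\tilde X_k|\tilde\ell_k)=\Theta(k)-\Theta(l).
\]
Add this to \eqref{eq:first}. By (i), and since $l\le2l_0$,
\[
S(r')-S(r)\ge\Theta(l)+\Theta(k)\ge\beta l+2\beta l_0\ge(\beta+\phi)l+2(\beta-\phi)l_0 .
\]

\smallskip
\emph{Step 3: the case $l>l_1$.} Now $l_1=2l_0$. For $l_1\le w\le l$ put
\[
W_w=(\theta_w,\tilde u_w,\tilde v_{l_1}),\qquad F(w)=\sI_r(Q_{r'};W_w).
\]
The function $F$ is non-decreasing, and $S(r')-S(r)\ge F(l)$ by (i). By (ii) and \eqref{eq:indep}, $F(w)=\sH_r(W_w)-\Theta(w)$. In particular $F(l_1)\ge2\Theta(l_1)$ by \eqref{eq:tri}.

Let $l_1\le w<w'\le l$ and $0<\alpha\le\beta$. Suppose that $\Theta(w+h)-\Theta(w)\ge\alpha h$ for $0\le h\le w'-w$. We claim that
\begin{equation}\label{eq:block}
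F(w')-F(w)\ge(\alpha+\phi)(w'-w).
\end{equation}
We apply Lemma~\ref{lem:planar} with length $l'=w'-w$, with $Z=(Q_r,W_w)$ and $a=\tilde x$. We take $\vartheta$ and $b$ to be the fractional parts of $\delta^{-w}\theta$ and $\delta^{-w}(\tilde y-[\theta]_w\tilde x)$.

Then $Y=b-a\vartheta$ differs from $\delta^{-w}\tilde u$ by an integer that is determined by $Z$. So, given $Z$, the variables $(\vartheta_{l'},Y_{l'})$ and $W_{w'}$ determine each other. Also, $(a_{l'},b_{l'},Z)$ is determined by $(\theta_w,Q_r,\ell_1)$. Hence the first hypothesis of Lemma~\ref{lem:planar} follows from \eqref{eq:indep}, and the second from (i) and (iii). The mutual information in its conclusion equals
\[
\sH_r(W_{w'}|W_w)-\big(\Theta(w')-\Theta(w)\big)=F(w')-F(w).
\]
Since $\alpha+\phi\le1$ by \eqref{eq:par}, this proves \eqref{eq:block}.

Apply Lemma~\ref{lem:slopes} to $\Theta$ on $[l_1,l]$ with $\lambda=\beta$, and use \eqref{eq:block} on each $[w_j,w_{j+1}]$, $j\ge1$, with $\alpha=\lambda_j$. We have $\lambda_j+\phi\ge(1+\phi/\beta)\lambda_j$ and $\Theta(w_J)\ge\beta w_J$. Letting $J\to\infty$, we get
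\begin{align*}
F(l)&\ge2\Theta(l_1)+(1+\phi/\beta)\big(\beta l-\Theta(l_1)\big)\\
&=(\beta+\phi)l+(1-\phi/\beta)\Theta(l_1)\ \ge\ (\beta+\phi)l+(\beta-\phi)l_1 .
\end{align*}
Since $l_1=2l_0$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Apply Lemma~\ref{lem:slopes} to $M$ on $[0,1]$ with $\lambda=\phi_0$. Call the resulting points $r_1,\dots,r_{J+1}=1$, and put
\[
\mathcal M=M(r_J)+\phi_0(1-r_J).
\]
By \eqref{eq:S}, $S(r_1)\ge dr_1-\phi_0/J$. We use Lemma~\ref{lem:gain} on each $[r_j,r_{j+1}]$ with $\phi=\lambda_j$, and recall from \eqref{eq:par} that $2(\beta-\phi)\ge d-\beta$. Adding,
\begin{align*}
\sigma&\ge dr_1+\beta(1-r_1)+(d-\beta)\max\{\tfrac12-r_1,0\}+\mathcal M-2\phi_0/J\\
&\ge\tfrac12(d+\beta)+\mathcal M-2\phi_0/J .
\end{align*}
If instead we use \eqref{eq:S} at $r_J$, and Lemma~\ref{lem:gain} only on $[r_J,1]$, we get
\[
\sigma\ge dr_J-M(r_J)+(\beta+\phi_0)(1-r_J)=d-\mathcal M,
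\]
because $\beta+2\phi_0=d$. Average the two bounds and let $J\to\infty$.
\end{proof}

\begin{corollary}
The inequality in Theorem~\ref{thm:C} holds.
\end{corollary}
\begin{proof}
Put $\beta_0=4\sigma-3d$, so that $d/2\le\beta_0\le\min\{d,2-d\}$. If the inequality fails, there is $\sigma'<\sigma$ such that $L=\{V:\dim P_V(A)<\sigma'\}$ has dimension greater than $\beta_0$. We can choose $(d',\beta)$ arbitrarily close to $(d,\beta_0)$ with $d'<d$, $\beta\le\beta_0$ and $d'/2\le\beta<\min\{d',2-d'\}$. Theorem~\ref{thm:frac} gives $\sigma'\ge(3d'+\beta)/4$. In the limit $\sigma'\ge\sigma$, a contradiction.
\end{proof}

\section{On the sharpness of the bounds}\label{sec:ex}

All the examples rest on the fact that the projection of a Kor\'anyi ball is thin, which is also used in \cite{FO}. Two points of a ball of radius $r$ satisfy $|\zeta|\lesssim r$ and $|\tau|\lesssim r^2$. Split the ball into $O(r^{-N})$ parts according to the position of $\pi_V^\perp z$ at scale $r^2$. By \eqref{eq:split}, the image of each part has diameter $O(r^2)$. Hence
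\begin{equation}\label{eq:upper}
\dim P_V(A)\le\tfrac12(\dim_\He A+N)\qquad\text{for every $A$ and every $V$.}
\end{equation}

\begin{proof}[Sharpness in Theorem~\ref{thm:A}]
By Proposition~\ref{pro:comp} there is a bounded Borel set $E$ with $\dim E=d$ and $\dim_\He E=s(d)$. Since $P_V$ is smooth, \eqref{eq:upper} gives $\dim P_V(E)\le\Phi(d)$ for every $V$. For $P_V^R$ take $-E$.
\end{proof}

The condition $s(d)>N+2$ is also optimal. If $s(d)=N+2$, take a union of such sets with dimensions increasing to $d$. It has dimension $d$, and all its projections are null.

\begin{proof}[Sharpness in Theorem~\ref{thm:B}]
We may assume $d>0$. Let $E$ be as above, and put $A=(-E)*g$ with $g=(z_0,0)$. Here $z_0$ ranges over a unit ball far from the origin. Then $\dim A=d$, and $-A=g^{-1}*E$ has Kor\'anyi dimension $s(d)$. So $\dim P_V^R(A)\le\Phi(d)$ for every $V$.

We show that $\dim_\He A=\kappa$ for almost every $z_0$. Proposition~\ref{pro:comp} gives $\dim_\He A\le\min\{2d,d+1\}=\kappa$. For the reverse inequality we use the identity
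\[
(q*g)^{-1}*(p*g)=\big(\zeta,\ \tau+\omega(\zeta,z_0)\big).
\]
It shows that the set of $z_0$ with $d_\He(p*g,q*g)\le r$ is empty unless $|p-q|\lesssim r$, and that its measure is $O(\min\{1,r^2/|p-q|\})$. For a $d'$-Frostman measure $\mu$ on $-E$, it follows that
\[
\int(\mu\times\mu)\{d_\He(p*g,q*g)\le r\}\,dz_0\lesssim r^{\min\{2d',d'+1\}}\log(1/r).
\]
Letting $d'\to d$, the energy method gives $\dim_\He A\ge\kappa$ for almost every $z_0$.

Finally we compare the two metrics. Since $z_0$ is far from the origin, there is a non-empty open set of $V$ that contain a vector $e$ with $\omega(e,z)\ge1$ for all $(z,t)\in A$. The same inequality holds on $P_V^R(A)$, because $V$ is isotropic. For $p,q\in P_V^R(A)$ and $h\in\R$,
\[
q^{-1}*(he,0)*p=\big(\zeta+he,\ \tau+\tfrac h2\omega(e,z+z')\big).
\]
The last coordinate vanishes for some $|h|\le|\tau|$, and so $d_V(p,q)\lesssim|p-q|$. For these $V$ we conclude that $\dim_VP_V^R(A)\le\dim P_V^R(A)\le\Phi(d)$. The reverse inequalities hold almost everywhere by Corollary~\ref{cor:ae}.
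\end{proof}

The last example is a horizontal lift of a planar lattice set of Kaufman--Mattila type \cite{KM}. Letting $\beta$ increase to $4\sigma-3d$ in it completes the proof of Theorem~\ref{thm:C}.

\begin{proposition}
Let $0<d<2$ and $0<\beta<1$. There is a compact set $A\subset\He^1$ with $\dim A=d$ such that $\dim P_{V_\theta}(A)\le(3d+\beta)/4$ for all $\theta$ in a set of dimension at least $\beta$.
\end{proposition}
\begin{proof}
Put $q_{2k-1}=q_{2k}=2^{k!}$, $R_0=1$ and $R_i=(q_1\cdots q_i)^{-2/d}$. Let $\Gamma_i=q_i^{-1}\{0,\dots,q_i-1\}^2$, and let $A$ consist of the infinite products
\[
(R_0z_1,0)*(R_1z_2,0)*(R_2z_3,0)*\cdots,\qquad z_i\in\Gamma_i .
\]
Fixing $z_1,\dots,z_i$ splits $A$ into $R_i^{-d}$ pieces of Kor\'anyi diameter $O(R_i)$, so $\dim A\le d$. The projection of $A$ to the $z$-plane is a Cantor set whose natural measure is $d$-Frostman. Hence $\dim A=d$.

Let $\rho_k=q_{2k}^{-2/d}$ and $T_k=\rho_k^{-\beta/2}$. Let $L$ be the set of $\theta$ that, for every large $k$, lie within $\rho_k$ of a fraction $a/b$ with $0<a<b$ and $b$ a prime in $[T_k/2,T_k]$. These fractions are $T_k^{-2}$-separated, and each interval of generation $k-1$ contains $\gtrsim\rho_{k-1}T_k^2/\log T_k$ intervals of generation $k$. As in the proof of Jarn\'ik's theorem, the mass distribution principle gives $\dim L\ge\beta$; see \cite[Example 4.6 and Section 10.3]{Fal}.

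Let $\theta\in L$. We have $R_{2k-1}=\rho_k^{1+o(1)}$, $R_{2k-1}\le\rho_k$ and $R_{2k}\le\rho_k^2$. On a piece of generation $2k-1$, the quantity $y-\theta x$ equals a constant plus
\[
R_{2k-1}\,\frac{bj-ai}{b\,q_{2k}}+O(\rho_k^2),\qquad0\le i,j<q_{2k}.
\]
So it takes $O(q_{2k}T_k)$ values, up to errors $O(\rho_k^2)$. Any two points of the piece have $|\tau|\lesssim\rho_k^2$. By \eqref{eq:split}, $P_{V_\theta}(A)$ is covered by
\[
O\big(R_{2k-1}^{-d}\,q_{2k}T_k\big)=(\rho_k^2)^{-(3d+\beta)/4-o(1)}
\]
balls of radius $O(\rho_k^2)$. Let $k\to\infty$.
\end{proof}

\begin{remark}
The restriction $\sigma\ge7d/8$ in Theorem~\ref{thm:C} comes from the last inequality in \eqref{eq:par}. We do not know the sharp exceptional set estimate for smaller $\sigma$, for $d>4/3$, or for $n\ge2$. Corollary~\ref{cor:exc} gives an upper bound in those cases.
\end{remark}

\end{document}
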